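\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\e}{{\rm e}}
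\newcommand{\ep}{\epsilon}
\newcommand{\epc}{\check{\epsilon}}
\newcommand{\dtc}{\check{\delta}}
\newcommand{\dv}{\underline{\dim}}
\newcommand{\tauh}{\hat{\tau}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}

\begin{document}

\title[Generic Lifting and Mutation of General Ranks]{Generic Lifting and Mutation of General Ranks for Arbitrary Quivers with Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10; Secondary 13F60}
\keywords{General Rank, General Presentation, Quiver with Potential, Mutation, Cluster Category}

\begin{abstract}
For any quiver with potential, we prove that the fibre of a generic morphism between generic presentations is a generic presentation whenever it is a presentation at all. It follows that Fei's exact sequences and his mutation formula for general ranks hold for all pairs of weights. The formula does not even require Jacobi-finiteness. We also prove that his mutation invariants are nonnegative, and we disprove his conjecture that every pair can be mutated to one of completely extremal rank.
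\end{abstract}
\maketitle

\section{Introduction}
In Schofield's work on quivers \cite{S}, the general rank is the dimension vector of the image of a general homomorphism between two general representations. Fei \cite{F} carried this invariant over to a Jacobi-finite quiver with potential (QP) $(Q,\mc{S})$. There, a general representation of weight $\delta\in\mathbb{Z}^{Q_0}$ is the cokernel of a general element of
$$\PHom(\delta)=\Hom_J(P([-\delta]_+),P([\delta]_+)),$$
where $J$ is the Jacobian algebra and $P(\beta)$ is the projective module with multiplicity vector $\beta$ \cite{DF}. Let $\dv(\delta)$ be the dimension vector of this cokernel, and put $\dtc=\delta+\dv(\delta)B$, where $B$ is the skew-symmetric matrix of $Q$. Fei encoded the general rank $\rank(\delta,\ep)$ in two operators,
\begin{equation}\label{eq:rl}
r_\ep(\delta)=\delta+\ep+\rank(\ep,\tau\delta)B,\qquad l_\ep(\delta)=\delta-\epc+\rank(\delta,\ep)B,
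\end{equation}
where $\tau$ is induced by the Auslander--Reiten translation.

Both main theorems of \cite{F} are conditional. A pair $(\delta,\ep)$ has {\em completely extremal rank} if $\rank(\delta,\ep)$ is $0$, $\dv(\delta)$ or $\dv(\ep)$. An {\em extended mutation sequence} is a composition of mutations and $\tau^{\pm1}$. Theorem 1.4 of \cite{F} places a general representation of weight $l_\ep(\delta)$ in a long exact sequence, provided that some extended mutation sequence gives $(\delta,\ep)$ completely extremal rank. Theorem 1.2 of \cite{F} is a mutation formula for the general rank. It assumes that the operators commute with mutation, which is verified there under the same hypothesis. The hypothesis holds if one of the weights is extended-reachable, the case used in \cite{Fc}. Fei conjectured that it always holds for nondegenerate QPs.

We show that the conjecture is false, and that both theorems are nevertheless true for all pairs. We also allow $J$ to be infinite-dimensional, since some quivers carry no Jacobi-finite potential \cite{CT}. In that generality it is better to use cokernels than images. The {\em general corank} $\cork(\delta,\ep)$ is the dimension vector of the cokernel of a generic morphism (Definition \ref{D:generic}). Whenever it is finite, we set
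$$l_\ep(\delta)=\delta-\ep-\cork(\delta,\ep)B.$$
If $\dv(\ep)$ is finite, this agrees with \eqref{eq:rl}.

\begin{theorem}[Theorem \ref{T:lift}]\label{T:intro1}
Let $(Q,\mc{S})$ be any QP. Let $\bL\to\bM\xrightarrow{g}\bN\to\Sigma\bL$ be a triangle in its cluster category, where $(\bM,\bN)$ is a generic pair of presentations of weights $(\delta,\ep)$ and $g$ is generic. Then $\bL$ is a presentation if and only if $\cork(\delta,\ep)$ is finite. In that case $\bL$ is generic of weight $l_\ep(\delta)$.
\end{theorem}

For Jacobi-finite QPs this gives the exact sequences of \cite[Theorem 1.4]{F} for every pair of weights (Theorem \ref{T:seq}). It also makes the mutation formula unconditional. Below, $b_u$ is the $u$-th column of $B$.

\begin{theorem}[Theorem \ref{T:mu} and Corollary \ref{C:mu}]
Let $(Q,\mc{S})$ be any QP and $u$ a vertex on no $2$-cycle. If $\cork(\delta,\ep)$ is finite, then $\mu_u(l_\ep(\delta))=l_{\mu_u(\ep)}(\mu_u(\delta))$. If $\dv(\ep)$ is finite, then $\gamma=\rank(\delta,\ep)$ and $\gamma'=\rank(\mu_u(\delta),\mu_u(\ep))$ agree away from $u$, and
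$$\gamma'(u)=\gamma[b_u]_+-\gamma(u)+[\delta(u)]_++[-\epc(u)]_+-[l_\ep(\delta)(u)]_+.$$
\end{theorem}

From the formula Fei derived four mutation invariants $h_l,\check h_l,e_r,\check e_r$, recalled in Section \ref{ss:inv}. He conjectured that they are nonnegative \cite[Remark 6.4]{F}. We express each of them as half the dimension of a homology space, and obtain bounds in terms of the generic $\E$-invariant $\e$.

\begin{proposition}[Corollary \ref{C:inv}]
For every pair of weights of a Jacobi-finite QP,
$$0\le h_l(\delta,\ep),\ e_r(\delta,\ep)\le\e(\ep,\ep)\quad\text{and}\quad 0\le\check h_l(\delta,\ep),\ \check e_r(\delta,\ep)\le\e(\delta,\delta).$$
\end{proposition}

These results cannot be reached by mutating to the extremal case.

\begin{theorem}[Theorem \ref{T:counter} and Example \ref{ex:counter}]
There are a connected acyclic quiver with four vertices and indecomposable weights $\delta,\ep$ with the following property. After any extended mutation sequence, $\hom(\delta,\ep)$ and $\e(\delta,\ep)$ are both nonzero and the rank is not completely extremal.
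\end{theorem}

This disproves Conjectures 5.20 and 5.21 of \cite{F}. The second was proposed as a route to the saturation conjecture for nondegenerate QPs. Our example closes that route, but we do not settle the saturation conjecture itself.

The closest earlier result outside \cite{F} is the theorem of Aizenbud and Lapid \cite[Theorem 3.1]{AL} that the generic extension of two components of Lusztig's nilpotent varieties is a component. It suggested Theorem \ref{T:intro1}. Their proof uses the equidimensionality of those varieties. Ours is infinitesimal: we test genericity with the classical Kodaira--Spencer map, and we use the $3$-Calabi--Yau duality of the Ginzburg algebra to show that this map stays surjective under truncation.

\subsection{Organization}
Section \ref{S:rev} collects the facts on cluster categories that we need. Section \ref{S:gen} gives the infinitesimal criterion for genericity. We prove the generic lifting theorem in Section \ref{S:lift}, and treat the mutation formula and the invariants in Section \ref{S:mu}. The counterexample is in Section \ref{S:counter}.

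\subsection{About Notations}
The quiver $Q$ is finite and has no loops. The potential has coefficients in an algebraically closed field $k$ of characteristic zero. We fix an algebraically closed extension $K$ of $k$ of uncountable transcendence degree, and take all algebras and dimensions over $K$. Remark \ref{r:spec} explains how to return to $k$.

The Jacobian algebra $J$ is complete, with arrow ideal $\m$ and simple modules $S_v$. As in \cite{F}, we use right modules and row vectors. The entry $b_{u,v}$ of $B$ is the number of arrows $u\to v$ minus the number of arrows $v\to u$. We write $[a]_+=\max(a,0)$, and $\delta(\gamma)$ for the dot product of two vectors. Lower case letters in $\hom$, $\ext$ and $\e$ denote dimensions.

\section{A Review on Cluster Categories}\label{S:rev}
\subsection{Presentations}
Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q,\mc{S})$. It lives in nonpositive degrees, $H^0\Gamma=J$, and each graded piece is a product of copies of $K$ indexed by paths. Put $T_v=e_v\Gamma$, $T=\bigoplus_vT_v$ and $T(\beta)=\bigoplus_v\beta(v)T_v$.

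Let $\D$ be the perfect derived category of $\Gamma$, and write $\Ext^i(X,Y)=\D(X,\Sigma^iY)$. It contains the category $\D_{fd}$ of dg modules with finite-dimensional total cohomology. The cluster category is $\C=\D/\D_{fd}$. We write $\mc{X}*\mc{Y}$ for the class of objects $Z$ in triangles $X\to Z\to Y\to\Sigma X$ with $X\in\mc{X}$ and $Y\in\mc{Y}$. This operation is associative. A {\em presentation} is an object of $\F=\add T*\add\Sigma T\subset\D$. Its {\em weight} is its class in $K_0(\D)=\mathbb{Z}^{Q_0}$.

We use the following facts from \cite{KY} and \cite[Section 2]{P0}.
\begin{enumerate}
\item[(C1)] Every object $X$ of $\D$ is isomorphic to a {\em strict} one, that is, a finite sum of shifts of the $T_v$ whose differential is twisted by a strictly triangular matrix $\theta_X$. Morphisms between strict objects are homotopy classes of chain maps. One can choose $X$ {\em minimal}, meaning that $\theta_X$ has entries in the arrow ideal. Then $\Sigma^nT_v$ occurs $\ext^n(X,S_v)$ times. Hence $X\in\F$ if and only if $\Ext^n(X,S_v)=0$ for all $v$ and all $n\neq0,1$.
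\item[(C2)] For $C\in\D_{fd}$ and $X\in\D$, we have $\Ext^i(C,X)\cong\Ext^{3-i}(X,C)^*$, and these spaces are finite-dimensional. A finite-dimensional $J$-module $C$ has class $-(\dv C)B$ in $K_0(\D)$.
\item[(C3)] The functor $\F\to\C$ is fully faithful, with essential image $\add T*\add\Sigma T$. We identify $\F$ with this image. The functor $F=\C(T,-)$ agrees with $H^0$ on $\F$ and is full there. Its kernel on $\F$ is the ideal $(\Sigma T)$ of morphisms factoring through $\add\Sigma T$.
\end{enumerate}
For presentations $\bL,\bM,\bN$ we write $L,M,N$ for their images under $F$.

If $\bM$ is the cone of $d:T_-\to T_+$ and $I$ is a module, then $\E(\bM,I)$ is defined by the exact sequence
\begin{equation}\label{eq:HE}
0\to\Hom_J(M,I)\to\Hom_J(FT_+,I)\to\Hom_J(FT_-,I)\to\E(\bM,I)\to0.
\end{equation}
Let $\bN$ be the cone of $\tilde d:\tilde T_-\to\tilde T_+$. A morphism $T_-\to\tilde T_+$ gives a composite $\bM\to\Sigma T_-\to\Sigma\tilde T_+\to\Sigma\bN$. Since $T$ is rigid in both $\D$ and $\C$, this yields identifications
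\begin{equation}\label{eq:E}
\E(\bM,\bN):=\E(\bM,N)=\frac{\Hom(T_-,\tilde T_+)}{\{ad+\tilde db\}}=\Ext^1(\bM,\bN)=(\Sigma T)(\bM,\Sigma\bN),
\end{equation}
where the last space lies in $\C(\bM,\Sigma\bN)$; compare \cite[Proposition 3.10]{P}.

\subsection{The Jacobi-finite Case}
If $J$ is finite-dimensional, then $\F=\C$, and this category is $\Hom$-finite and $2$-Calabi--Yau \cite{Am,KY}. Its objects $\bM$ correspond to decorated representations $\mc{M}$, and $\Sigma$ corresponds to $\tau$. Following \cite{F}, we write $\tauh^i\mc{M}=F\Sigma^i\bM$. Under the bifunctorial perfect pairing
$$\langle-,-\rangle:\C(\bM,\Sigma\bN)\times\C(\bN,\Sigma\bM)\to K,$$
the space $\E(\bM,\bN)$ is the annihilator of $\E(\bN,\bM)$ \cite[Lemma 3.3]{Pa}. Thus
\begin{equation}\label{eq:2CY}
\dim\C(\bM,\Sigma\bN)=\e(\bM,\bN)+\e(\bN,\bM),\qquad\E(\bM,\bN)^*\cong\Hom_J(N,F\Sigma\bM).
\end{equation}

\subsection{Mutation}
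Let $u$ be a vertex on no $2$-cycle. We mark with a prime everything attached to the mutated QP $\mu_u(Q,\mc{S})$ of \cite{DWZ}. Keller and Yang \cite[Theorem 3.2]{KY} construct an equivalence $\D'\to\D$, and we use it to identify $\C'$ with $\C$. Then $T'_v=T_v$ for $v\neq u$, and there are triangles in $\C$ \cite[Section 4]{KY}
\begin{equation}\label{eq:exch}
T_u\to\Tin\to T'_u\to\Sigma T_u,\qquad T'_u\to\Tout\to T_u\to\Sigma T'_u.
\end{equation}
Here $\Tin=T([b_u]_+)$ and $\Tout=T([-b_u]_+)$, and $T_u\to\Tin$ is given by the arrows ending at $u$. The mutation $\delta'=\mu_u(\delta)$ of a weight is defined by $\delta'(u)=-\delta(u)$ and
\begin{equation}\label{eq:gmu}
\delta'(v)=\delta(v)+[b_{u,v}]_+[\delta(u)]_+-[b_{v,u}]_+[-\delta(u)]_+\qquad(v\neq u).
\end{equation}

\section{Generic Presentations}\label{S:gen}
\subsection{Generic Points}
Call a field $k\subset K_0\subset K$ {\em small} if it is countably generated over $k$. Any countable collection of strict objects and maps has all its coefficients in a small field.

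A {\em space over $K_0$} is a space $V=\Hom_{K_0}(W,K)$, where $W$ is a $K_0$-space of at most countable dimension. A map over $K_0$ between such spaces is one induced by a $K_0$-linear map of the spaces $W$. Its kernel and cokernel are again spaces over $K_0$. In particular, $\PHom(\delta)$ is a space over $k$, and $\D(X,Y)$ is a space over $K_0$ if $X$ and $Y$ are strict objects defined over $K_0$.

We call $x\in V$ {\em generic over $K_0$} if its coordinates, that is, its values on a basis of $W$, are algebraically independent over $K_0$. Generic elements exist, and they form one orbit under $\Aut(K/K_0)$. Genericity is preserved by surjections over $K_0$ and by adding elements with coordinates in $K_0$. Since the characteristic is zero,
\begin{equation}\label{eq:der}
x\text{ is generic over }K_0\iff\Der_{K_0}(K)\to V,\ \partial\mapsto\partial x,\text{ is surjective}.
\end{equation}

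\begin{definition}\label{D:generic}
A tuple $(\bM_1,\dots,\bM_r)$ of presentations is {\em generic} of weights $(\delta_1,\dots,\delta_r)$ if $\bM_i\cong\cone(d_i)$ for some $(d_i)\in\prod_i\PHom(\delta_i)$ that is generic over $k$. If $\bM$ and $\bN$ are strict cones defined over a small field $K_0$, we call $g\in\D(\bM,\bN)=\C(\bM,\bN)$ a {\em generic morphism} if it is generic over $K_0$.

The {\em corank} of a morphism $f$ is $\dv\coker Ff\in(\mathbb{N}\cup\{\infty\})^{Q_0}$. The {\em general corank} $\cork(\delta,\ep)$ is the corank of a generic morphism $\bM\to\bN$, where $(\bM,\bN)$ is a generic pair of weights $(\delta,\ep)$.
\end{definition}

\begin{lemma}\label{L:min}
Let $f,g:\bM\to\bN$ be morphisms of presentations.
\begin{enumerate}
\item If $g$ is generic, then its corank is at most that of $f$ at every vertex.
\item If $g$ has finite corank $c$, then $f+tg$ has corank at most $c$ for all but finitely many $t\in K$.
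\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_n(f)$ be the cokernel of $M/M\m^n\to N/N\m^n$. This map of finite-dimensional spaces depends linearly on $f$. So $\dv C_n(f)$ is upper semicontinuous, and it is minimal at a generic morphism. Since $\coker Ff=\varprojlim C_n(f)$, we get (1).

For (2), take $n>\sum_vc(v)$. For almost all $t$ we have $\dv C_n(g+t^{-1}f)\le c$. The radical series of the cokernel then stabilizes before step $n$, so the cokernel equals $C_n(g+t^{-1}f)$.
\end{proof}

By (1) and the conjugacy of generic pairs, $\cork(\delta,\ep)$ does not depend on any choice. We have $\dv(\ep)=\cork(0,\ep)$. If this is finite, we put $\rank(\delta,\ep)=\dv(\ep)-\cork(\delta,\ep)$. The numbers $\hom(\delta,\ep)$ and $\e(\delta,\ep)$ are also evaluated on a generic pair. For Jacobi-finite QPs these are the invariants of \cite{F}, because a generic point lies in every nonempty open set defined over $k$.

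\subsection{The Kodaira--Spencer Map}
A derivation $\partial\in\Der_k(K)$ acts on $\Gamma$ coefficientwise. It commutes with the differential, since the potential is defined over $k$. For a strict object $X$, let $\kappa_X(\partial)$ be the endomorphism of degree one with matrix $\partial\theta_X$.

\begin{lemma}\label{L:KS}
The maps $\kappa_X(\partial)$ define a natural transformation $\mathrm{id}\to\Sigma$ on $\D$ and on $\C$. It is $K$-linear in $\partial$ and commutes with $\Sigma$ up to sign. Under the identification $\C'=\C$, the transformations for $(Q,\mc{S})$ and $\mu_u(Q,\mc{S})$ agree.
\end{lemma}
\begin{proof}
Applying $\partial$ to $d_X^2=0$ shows that $\kappa_X(\partial)$ is a cocycle. For a chain map $f:X\to Y$, applying $\partial$ to $d_Yf=fd_X$ gives
$$\kappa_Y(\partial)f-f\kappa_X(\partial)=(\partial f)d_X-d_Y(\partial f).$$
This proves naturality in $\D$. Naturality passes to inverses of morphisms, hence to $\C$. Linearity and the statement on $\Sigma$ are clear.

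The Keller--Yang equivalence for the premutation is the tensor product with a strict $\Gamma$-module defined over $k$. The Ginzburg algebra of the premutation acts on this module by a continuous homomorphism defined over $k$. The equivalence therefore applies this homomorphism to the entries of a twisting matrix, and adds a matrix with coefficients in $k$. The homomorphism commutes with $\partial$, and $\partial$ kills the added matrix. So the equivalence preserves $\kappa$. The same argument applies to the reduction, which is given by continuous quasi-isomorphisms defined over $k$ \cite[Lemmas 2.9 and 2.10]{KY}.
\end{proof}

If $\bM=\cone(d)$, then $\kappa_\bM(\partial)$ is the class of $\partial d$ in $\E(\bM,\bM)$.

\begin{lemma}\label{L:crit}
A tuple $(\bM_1,\dots,\bM_r)$ of presentations is generic if and only if
$$(\kappa_{\bM_i})_i:\Der_k(K)\to\bigoplus_i\E(\bM_i,\bM_i)$$
is surjective.
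\end{lemma}
\begin{proof}
The ``only if'' part follows from \eqref{eq:der}. Conversely, write $\bM_i=\cone(d_i:T_{i,-}\to T_{i,+})$ in minimal form. Put $d=(d_i)$, $V=\prod_i\Hom(T_{i,-},T_{i,+})$ and $A_\pm=\prod_i\End(T_{i,\pm})$. By \eqref{eq:E}, surjectivity means that every element of $V$ has the form
$$\partial_0d+a_+d+da_-\qquad(\partial_0\in\Der_k(K),\ a_\pm\in A_\pm).$$
Such elements have entries in $\m$. So $T_{i,-}$ and $T_{i,+}$ have no common summand, and $V=\prod_i\PHom(\delta_i)$.

Let $d$ be defined over a small field $K_0$, and let $(g_+,g_-)\in A_+\times A_-$ be generic over $K_0$. Both $g_\pm$ are invertible. Given $x\in V$, write $g_+^{-1}xg_-^{-1}$ in the above form. By \eqref{eq:der} there is $\partial\in\partial_0+\Der_{K_0}(K)$ with $\partial g_+=g_+a_+$ and $\partial g_-=a_-g_-$. Then $\partial(g_+dg_-)=x$. Hence $g_+dg_-$ is generic over $k$, again by \eqref{eq:der}.
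\end{proof}

\subsection{Mutations and $\tau$ Preserve Generic Tuples}
For a single principal component, part (1) below goes back to Plamondon \cite{P} and to Geiss, Labardini-Fragoso and Schr\"oer (see \cite[Lemma 3.12]{F}), and part (2) is \cite[Theorem 3.11]{F}. We need versions for tuples.

\begin{lemma}\label{L:genmu}
Let $(\bM_1,\dots,\bM_r)$ be generic of weights $\delta_i$.
\begin{enumerate}
\item The same tuple is a generic tuple of presentations for $\mu_u(Q,\mc{S})$, of weights $\mu_u(\delta_i)$.
\item If $(Q,\mc{S})$ is Jacobi-finite, then $(\Sigma^{n_1}\bM_1,\dots,\Sigma^{n_r}\bM_r)$ is generic for all $n_i\in\mathbb{Z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $\bM$ be a member of the tuple, of weight $\delta$. Put $a=|\delta(u)|$, and obtain $\bar T_\pm$ from $T([\pm\delta]_+)$ by deleting the summands $T_u$. By \eqref{eq:exch} and the rigidity of $T'$,
\begin{align*}
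\bM&\in\bar T_+*aT'_u*\Sigma(a\Tin\oplus\bar T_-)=(\bar T_+\oplus aT'_u)*\Sigma(a\Tin\oplus\bar T_-)&&\text{if }\delta(u)\le0,\\
\bM&\in(\bar T_+\oplus a\Tout)*\Sigma(aT'_u)*\Sigma\bar T_-=(\bar T_+\oplus a\Tout)*\Sigma(aT'_u\oplus\bar T_-)&&\text{if }\delta(u)\ge0.
\end{align*}
So $\bM\in\F'$, with the weight \eqref{eq:gmu}. In both cases one term of the new presentation lies in $\add T$. By \eqref{eq:E} it follows that $\E'(\bM,\bM)\subset\E(\bM,\bM)$. Now the map $(\kappa_{\bM_i})_i$ takes values in $\bigoplus_i\E'(\bM_i,\bM_i)$ by Lemma \ref{L:KS}, and its image is $\bigoplus_i\E(\bM_i,\bM_i)$. The two sums are therefore equal, and Lemma \ref{L:crit} applies.

(2). By Lemma \ref{L:crit} and \eqref{eq:2CY}, a tuple is generic if and only if $\bigcap_i\ker\kappa_{\bM_i}$ has codimension $\frac12\sum_i\dim\C(\bM_i,\Sigma\bM_i)$. Shifts change neither the kernels nor these dimensions.
\end{proof}

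\section{The Generic Lifting}\label{S:lift}
\subsection{Truncating the Cone}
Let $g:\bM\to\bN$ be a morphism between presentations of weights $\delta$ and $\ep$, and let $X$ be its cone in $\D$. Put $C=H^0X=\coker Fg$. Truncation gives a triangle
\begin{equation}\label{eq:trunc}
Y\xrightarrow{\iota}X\xrightarrow{\pi}C\to\Sigma Y,
\end{equation}
where $Y$ has cohomology in degrees $\le-1$. The use of truncations to reach $\F$ is due to Amiot \cite{Am}. In the Jacobi-finite case, the weight formula below is Palu's \cite[Proposition 2.2]{Pa}.

\begin{lemma}\label{L:trunc}
The object $\bL=\Sigma^{-1}X$ of $\C$ is a presentation if and only if $C$ is finite-dimensional. In that case it is represented by $\Sigma^{-1}Y\in\F$, and it has weight $\delta-\ep-(\dv C)B$.
\end{lemma}
\begin{proof}
Finite-dimensionality of $H^0$ is preserved by morphisms with cone in $\D_{fd}$, in both directions. So it depends only on the isomorphism class in $\C$. As $H^0$ vanishes on $\Sigma\F$, the condition is necessary.

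If $C$ is finite-dimensional, then $Y\in\D$, and $Y\cong X$ in $\C$. For $n\le0$ we have $\Ext^n(Y,S_v)=0$ for degree reasons. For $n\ge3$ we have $\Ext^n(X,S_v)=0$, and $\Ext^{n+1}(C,S_v)=0$ by (C2), so again $\Ext^n(Y,S_v)=0$. Thus $\Sigma^{-1}Y\in\F$ by (C1). Its class is $[C]-[X]=\delta-\ep-(\dv C)B$.
\end{proof}

\begin{lemma}\label{L:cone}
If the pair $(\bM,\bN)$ and the morphism $g$ are generic, then $\kappa_X:\Der_k(K)\to\Ext^1(X,X)$ is surjective.
\end{lemma}
\begin{proof}
Let $\bM$ and $\bN$ be strict cones over a small field $K_0$ over which $g$ is generic, and represent $g$ by a chain map. As a graded module $X=\bN\oplus\Sigma\bM$. The module $\bN$ is generated in degrees $\ge-1$, while $\Sigma\bM$ lives in degrees $\le-1$. So there is no nonzero map $\bN\to\Sigma\bM$ of degree one.

A cocycle $x$ representing an element of $\Ext^1(X,X)$ is therefore triangular, and its diagonal entries are cocycles. The diagonal entries of $\kappa_X(\partial)$ are $\kappa_\bN(\partial)$ and $\kappa_{\Sigma\bM}(\partial)$. By Lemma \ref{L:crit}, after subtracting some $\kappa_X(\partial)$ we may assume that the diagonal entries of $x$ are coboundaries. After subtracting the coboundary of a diagonal map, we may assume that they vanish.

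The remaining entry is a chain map $h:\bM\to\bN$, and the class of $x$ depends only on the homotopy class of $h$. For $\partial\in\Der_{K_0}(K)$, the map $\kappa_X(\partial)$ has zero diagonal and remaining entry $\partial g$. By \eqref{eq:der} we can choose $\partial$ so that $\partial g$ is homotopic to $h$.
\end{proof}

The next lemma is the main step. It is modelled on the fact that a composition of linear Lagrangian correspondences is Lagrangian. We suppress shifts in compositions.

\begin{lemma}\label{L:count}
Let $Y\xrightarrow{\iota}X\xrightarrow{\pi}C\to\Sigma Y$ be a triangle in $\D$ with $C\in\D_{fd}$, $\Hom(Y,C)=0$ and $\Ext^2(Y,Y)=0$. Suppose that $\pi x\iota=0$ for all $x\in\Ext^1(X,X)$. Then
$$\Ext^1(X,X)\,\iota=\iota\Ext^1(Y,Y)$$
in $\Ext^1(Y,X)$, and $y\mapsto\iota y$ is injective on $\Ext^1(Y,Y)$.
\end{lemma}
\begin{proof}
The two vanishing assumptions give an exact sequence
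$$0\to\Ext^1(Y,Y)\to\Ext^1(Y,X)\to\Ext^1(Y,C)\to0.$$
This proves injectivity. It also shows that $\iota\Ext^1(Y,Y)$ has the finite codimension $n=\ext^1(Y,C)$ and contains $\Ext^1(X,X)\iota$. It remains to show that the latter space has codimension at most $n$.

That codimension is the dimension of the kernel of $\Ext^2(C,X)\to\Ext^2(X,X)$, $z\mapsto z\pi$. This kernel lies in the kernel of $z\mapsto\pi z\pi$, which is the composite
$$\Ext^2(C,X)\xrightarrow{p}\Ext^2(C,C)\xrightarrow{q}\Ext^2(X,C).$$
Since $\Ext^3(C,Y)\cong\Hom(Y,C)^*=0$, the map $p$ is surjective. So (C2) gives
$$\dim\ker p=\ext^1(X,C)-\ext^1(C,C).$$
Applying $\Hom(-,C)$ to the triangle, we get
$$0\to\Ext^1(C,C)\to\Ext^1(X,C)\to\Ext^1(Y,C)\to\ker q\to0.$$
Hence $\dim\ker(qp)=\dim\ker p+\dim\ker q=n$.
\end{proof}

\subsection{The Main Results}
\begin{theorem}\label{T:lift}
Let $(\bM,\bN)$ be a generic pair of weights $(\delta,\ep)$ for an arbitrary QP. Let $\bL\to\bM\xrightarrow{g}\bN\to\Sigma\bL$ be a triangle in $\C$ with $g$ generic. Then $\bL$ is a presentation if and only if $\cork(\delta,\ep)$ is finite. In that case $\bL$ is generic of weight $l_\ep(\delta)$.
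\end{theorem}
\begin{proof}
By Lemma \ref{L:trunc}, only the genericity remains to be proved. In \eqref{eq:trunc} we have $\Hom(Y,C)=0$ for degree reasons, and $\Ext^2(Y,Y)=0$ because $Y\in\Sigma\F$. By Lemma \ref{L:cone}, every $x\in\Ext^1(X,X)$ equals $\kappa_X(\partial)$ for some $\partial$. Naturality gives
$$x\iota=\iota\,\kappa_Y(\partial),$$
and in particular $\pi x\iota=0$. Lemma \ref{L:count} now shows that $\kappa_Y$ maps onto $\Ext^1(Y,Y)$. By Lemma \ref{L:crit}, $\Sigma^{-1}Y$ is generic.
\end{proof}

Suppose now that $(Q,\mc{S})$ is Jacobi-finite. If $\bM$ is generic of weight $\delta$, then $\Sigma^i\bM$ is generic of weight $\tau^i\delta$. The case $\delta=0$ of the theorem gives $\tau^{-1}\ep=-\epc$. Hence, as observed in \cite{F},
\begin{equation}\label{eq:r2l}
r_\ep(\delta)=l_{\tau\delta}(\ep).
\end{equation}

\begin{theorem}\label{T:seq}
Let $\delta$ and $\ep$ be any weights of a Jacobi-finite QP, and let $(\mc{M},\mc{N})$ be a generic pair of these weights. There are exact sequences
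\begin{gather*}
\cdots\to\tauh^{-1}\mc{N}\xrightarrow{h_{-1}}M\to R\to N\xrightarrow{h_0}\tauh\mc{M}\to\tauh\mc{R}\to\tauh\mc{N}\xrightarrow{h_1}\tauh^2\mc{M}\to\cdots,\\
\cdots\to\tauh^{-1}\mc{M}\xrightarrow{g_{-1}}\tauh^{-1}\mc{N}\to L\to M\xrightarrow{g_0}N\to\tauh\mc{L}\to\tauh\mc{M}\xrightarrow{g_1}\tauh\mc{N}\to\cdots,
\end{gather*}
in which $\mc{R}$ and $\mc{L}$ are generic of weights $r_\ep(\delta)$ and $l_\ep(\delta)$, and all $h_i$ and $g_i$ are generic homomorphisms. Moreover, $\tau(r_\ep(\delta))=r_{\tau\ep}(\tau\delta)$ and $\tau(l_\ep(\delta))=l_{\tau\ep}(\tau\delta)$.
\end{theorem}
\begin{proof}
The maps $F\Sigma^i:\C(\bM,\bN)\to\Hom_J(\tauh^i\mc{M},\tauh^i\mc{N})$ are countably many linear surjections between finite-dimensional spaces. Choose a small field over which they and all the modules involved are defined, and take $g$ generic over it. Then every $g_i=F\Sigma^ig$ is generic. Applying $F$ to the triangle of Theorem \ref{T:lift} gives the second sequence.

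By Lemma \ref{L:genmu}, the pair $(\Sigma\bM,\Sigma\bN)$ and the object $\Sigma\bL$ are generic. So Lemma \ref{L:trunc}, applied to $\Sigma g$, gives $\tau(l_\ep(\delta))=l_{\tau\ep}(\tau\delta)$. The statements on $r_\ep$ follow by using the generic pair $(\bN,\Sigma\bM)$ and \eqref{eq:r2l}.
\end{proof}

\begin{remark}\label{r:spec}
The formulation in \cite{F}, with general points over $k$, follows by specialization. In the Jacobi-finite case, the Ginzburg algebra $\Gamma_k$ over $k$ has finite-dimensional cohomology in each degree \cite{Am,KY}. So $\Gamma_k\otimes_kK\to\Gamma$ is a quasi-isomorphism.

Consider generic presentations of $\bL,\bM,\bN$, the chain maps $g$ and $\iota$, and a homotopy equivalence from $\cone(\iota)$ to an iterated extension of resolutions of simple modules. These finitely many data can be realized over $\Gamma_k\otimes A$ for a finitely generated $k$-subalgebra $A\subset K$. Each $k$-point of $Z=\operatorname{Spec}A$ then gives a triangle in the cluster category over $k$. Genericity says that $Z$ dominates $\PHom(l_\ep(\delta))$. It also says that $Z$ dominates the bundle of morphism spaces over an open subset of $\PHom(\delta)\times\PHom(\ep)$. This is the {\em generic lifting} of $l_\ep$ at $\delta$ in the sense of \cite[Section 4.4]{F}.
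\end{remark}

\section{Mutation of General Ranks}\label{S:mu}
\subsection{The Mutation Formula}
Let $(Q,\mc{S})$ be arbitrary again, and let $u$ be a vertex on no $2$-cycle. For $X\in\C$ put
$$G(X)=\coker\big(\C(\Tin,X)\to\C(T_u,X)\big).$$
This is the top of $FX$ at $u$. If $X$ is generic of weight $\delta$, it has dimension $[\delta(u)]_+$.

\begin{lemma}\label{L:balance}
Let $\bL\to\bM\xrightarrow{g}\bN\to\Sigma\bL$ be any triangle in $\C$, and put $C(U)=\coker\C(U,g)$. Then the three-term complexes
$$C(T'_u)\to C(\Tin)\to C(T_u)\qquad\text{and}\qquad G(\bL)\to G(\bM)\to G(\bN)$$
have isomorphic homology at each of the three places.
\end{lemma}
\begin{proof}
Rotating the first triangle of \eqref{eq:exch} and the given triangle, we get sequences
$$(U_0,U_1,\dots)=(T_u,\Tin,T'_u,\Sigma T_u,\dots),\qquad(X_0,X_1,\dots)=(\bN,\bM,\bL,\Sigma^{-1}\bN,\dots).$$
The rows and columns of the first quadrant double complex $\C(U_i,X_j)$ are exact in positive degrees. So the edge complexes $C(U_\bullet)$ and $G(X_\bullet)$ have the same homology. This settles the right and middle places.

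For the left place, use the natural isomorphisms
\begin{align*}
C(U)&\cong\ker\big(\C(U,\Sigma\bL)\to\C(U,\Sigma\bM)\big),\\
G(X)&\cong\ker\big(\C(T'_u,\Sigma X)\to\C(\Tin,\Sigma X)\big).
\end{align*}
They identify both kernels with the kernel of $\C(T'_u,\Sigma\bL)\to\C(T'_u,\Sigma\bM)\oplus\C(\Tin,\Sigma\bL)$.
\end{proof}

\begin{theorem}\label{T:mu}
Suppose that $c=\cork(\delta,\ep)$ is finite. Put $\delta'=\mu_u(\delta)$, $\ep'=\mu_u(\ep)$ and $c'=\cork(\delta',\ep')$. Then $c'(v)=c(v)$ for $v\neq u$, and
$$c'(u)=c[b_u]_+-c(u)+[\ep(u)]_+-[\delta(u)]_++[l_\ep(\delta)(u)]_+.$$
Moreover, $\mu_u(l_\ep(\delta))=l_{\ep'}(\delta')$.
\end{theorem}
\begin{proof}
Let $c^*$ be the vector claimed to equal $c'$. Fix a generic pair $(\bM,\bN)$ of weights $(\delta,\ep)$. By Lemma \ref{L:genmu}, it is generic of weights $(\delta',\ep')$ for the mutated QP.

Let $g$ be any morphism that is generic for $(Q,\mc{S})$. Its fibre $\bL$ is generic by Theorem \ref{T:lift}, so $\dim G(\bL)=[l_\ep(\delta)(u)]_+$. By Lemma \ref{L:balance}, the space $C(T'_u)$ is finite-dimensional, and comparing Euler characteristics shows that its dimension is $c^*(u)$. Thus $g$ has corank $c^*$ with respect to $T'$. Lemma \ref{L:min}(1) gives $c'\le c^*$. In particular, $c'$ is finite.

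Let $g'$ be generic for the mutated QP. View it as an element of $\D(\bM,\bN)$, and choose a small field $K_0$ over which $\bM$, $\bN$ and $g'$ are defined. Take $g$ generic over $K_0$. For every $t\in k$, the morphism $g+tg'$ is generic over $K_0$, so its corank with respect to $T'$ is $c^*$. By Lemma \ref{L:min}(2), this corank is at most $c'$ for some $t\in k$. Hence $c^*=c'$.

Finally, we compute the weight of $\bL$ with respect to $T'$ in two ways. It is $\mu_u(l_\ep(\delta))$ by Lemma \ref{L:genmu}, and it is $\delta'-\ep'-c'B'=l_{\ep'}(\delta')$ by Lemma \ref{L:trunc}.
\end{proof}

\begin{corollary}\label{C:mu}
Keep the notation $\delta',\ep'$.
\begin{enumerate}
\item If $\dv(\ep)$ is finite, then so is $\dv(\ep')$. The vectors $\gamma_l=\rank(\delta,\ep)$ and $\gamma'_l=\rank(\delta',\ep')$ agree away from $u$, and
$$\gamma'_l(u)=\gamma_l[b_u]_+-\gamma_l(u)+[\delta(u)]_++[-\epc(u)]_+-[l_\ep(\delta)(u)]_+.$$
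\item If $(Q,\mc{S})$ is Jacobi-finite, then $\mu_u(r_\ep(\delta))=r_{\ep'}(\delta')$. The vectors $\gamma_r=\rank(\ep,\tau\delta)$ and $\gamma'_r=\rank(\ep',\tau\delta')$ agree away from $u$, and
$$\gamma'_r(u)=\gamma_r[b_u]_+-\gamma_r(u)+[\delta(u)]_++[\ep(u)]_+-[r_\ep(\delta)(u)]_+.$$
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), subtract the formula of Theorem \ref{T:mu} for $(\delta,\ep)$ from the formula for $(0,\ep)$, and use $l_\ep(0)=-\epc$. For (2), note that $\mu_u(\tau\delta)=\tau\delta'$ by Lemma \ref{L:genmu}. Now apply (1) and the theorem to $(\ep,\tau\delta)$, and use \eqref{eq:r2l}.
\end{proof}

\subsection{Bounds for the Mutation Invariants}\label{ss:inv}
From now on $(Q,\mc{S})$ is Jacobi-finite. In our notation, the four quantities of \cite[Proposition 6.3]{F} are
\begin{align*}
h_l(\delta,\ep)&=\epc(\gamma_l)-\hom(\delta,\ep)+\hom(l_\ep(\delta),\ep),\\
\check h_l(\delta,\ep)&=\delta(\gamma_l)-\hom(\delta,\ep)+\hom(\delta,\tau l_\ep(\delta)),\\
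e_r(\delta,\ep)&=\ep(\gamma_r)-\e(\delta,\ep)+\e(r_\ep(\delta),\ep),\\
\check e_r(\delta,\ep)&=-\delta(\gamma_r)-\e(\delta,\ep)+\e(\delta,r_\ep(\delta)).
\end{align*}
That proposition says that they are invariant under $\mu_u$ if the operators commute with $\mu_u$. We now know that this is always so.

The following lemma is a first-order argument of the kind used by Schofield \cite{S}.

\begin{lemma}\label{L:ghost}
Let $(\bM,\bN)$ be a generic pair, $f\in\C(\bM,\bN)$ and $a\in\C(\bN,\Sigma\bM)$. Then $\E(\bN,\bN)\circ f=0$ and $\Sigma f\circ a\in\E(\bN,\bN)$.
\end{lemma}
\begin{proof}
Given $n\in\E(\bN,\bN)$, Lemma \ref{L:crit} provides $\partial$ with $\kappa_\bN(\partial)=n$ and $\kappa_\bM(\partial)=0$. Naturality gives $nf=0$. Hence $\langle n,\Sigma f\circ a\rangle=\langle nf,a\rangle=0$. The second claim follows because $\E(\bN,\bN)$ is its own annihilator.
\end{proof}

\begin{proposition}\label{P:inv}
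Let $(\bM,\bM_1,\bN)$ be a generic triple of weights $(\delta,\delta,\ep)$. Let $g:\bM\to\bN$ and $g_1:\bM_1\to\bN$ be generic over a small field of definition of the triple. Then
$$\C(\bN,\Sigma\bM)\xrightarrow{g_1^*}\C(\bM_1,\Sigma\bM)\xrightarrow{g_*}\C(\bM_1,\Sigma\bN)$$
is a complex, and its middle homology has dimension $2\check h_l(\delta,\ep)$.
\end{proposition}
\begin{proof}
For $a\in\C(\bN,\Sigma\bM)$ we have $\Sigma g\circ a\in\E(\bN,\bN)$, by Lemma \ref{L:ghost} for $(\bM,\bN)$. Then $\Sigma g\circ a\circ g_1=0$, by the same lemma for $(\bM_1,\bN)$. So we have a complex.

Let $\bL$ be the fibre of $g$. We claim that $(\bM_1,\Sigma\bL)$ is a generic pair. Let $K_1$ be generated over $k$ by the coordinates of $\bM$, $\bN$ and $g$. The presentation of $\bM_1$ is generic over $K_1$, and the cone of $g$ is defined over $K_1$. So on $\Der_{K_1}(K)$ the map $\kappa_{\bM_1}$ is surjective and $\kappa_\bL$ vanishes. Since $\bL$ is generic, Lemmas \ref{L:crit} and \ref{L:genmu} prove the claim.

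Put $V=\C(\bM_1,\Sigma\bM)$, $V_0=\E(\bM_1,\bM)$ and $Z=\ker g_*$. By \eqref{eq:2CY}, $\dim V=2\dim V_0=2\e(\delta,\delta)$. Let $I$ and $C$ be the image and cokernel of $Fg$. From \eqref{eq:HE} we get $\delta(\gamma_l)=\hom(M_1,I)-\e(\bM_1,I)$ and an exact sequence
$$0\to\Hom(M_1,I)\to\Hom(M_1,N)\to\Hom(M_1,C)\to\E(\bM_1,I)\to\E(\bM_1,N).$$
Since $\E(\bM_1,-)$ is right exact, the last map has image $g_*(V_0)$. Therefore
$$\delta(\gamma_l)-\hom(\delta,\ep)+\hom(M_1,C)=\dim(Z\cap V_0)-\dim V_0.$$

Next, apply $\Hom(M_1,-)$ to $0\to C\to F\Sigma\bL\to F\Sigma\bM$. The space $Z$ is the image of $\C(\bM_1,\Sigma\bL)\to V$. As $F$ is full, the image of $\Hom(M_1,F\Sigma\bL)$ in $\Hom(M_1,F\Sigma\bM)=V/V_0$ is $Z/(Z\cap V_0)$. By the claim,
$$\hom(\delta,\tau l_\ep(\delta))-\hom(M_1,C)=\dim Z-\dim(Z\cap V_0).$$
Adding the two equalities gives $\check h_l(\delta,\ep)=\dim Z-\e(\delta,\delta)$. Equivalently,
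$$\rank g_*=\e(\delta,\delta)-\check h_l(\delta,\ep).$$

The map $g_1^*$ is dual to $(g_1)_*:\C(\bM,\Sigma\bM_1)\to\C(\bM,\Sigma\bN)$. Exchanging the roles of $\bM$ and $\bM_1$ shows that it has the same rank as $g_*$. The homology thus has dimension $\dim V-2\rank g_*=2\check h_l(\delta,\ep)$.
\end{proof}

\begin{corollary}\label{C:inv}
The numbers $h_l(\delta,\ep)$ and $e_r(\delta,\ep)$ lie between $0$ and $\e(\ep,\ep)$. The numbers $\check h_l(\delta,\ep)$ and $\check e_r(\delta,\ep)$ lie between $0$ and $\e(\delta,\delta)$.
\end{corollary}
\begin{proof}
The proposition gives the bounds for $\check h_l$. By \cite[Theorem 3.11]{F}, the dual of a general representation of weight $\delta$ is a general representation of weight $\dtc$ of the opposite QP. That QP has matrix $-B$. Writing $l=l_\ep(\delta)$, we find $l^{\rm op}_{\dtc}(\epc)=-l$ and $\tau^{\rm op}(-l)=\check l$. It follows that $h_l(\delta,\ep)=\check h_l^{\rm op}(\epc,\dtc)$. Also,
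$$\e^{\rm op}(\epc,\epc)=\hom(\ep,\ep)-\epc(\dv(\ep))=\e(\ep,\ep),$$
since $B$ is skew-symmetric. This gives the bounds for $h_l$.

Finally, \eqref{eq:2CY} and \eqref{eq:r2l} give $e_r(\delta,\ep)=\check h_l(\ep,\tau\delta)$, $\check e_r(\delta,\ep)=h_l(\ep,\tau\delta)$ and $\e(\tau\delta,\tau\delta)=\e(\delta,\delta)$.
\end{proof}

\section{Pairs That Never Have Extremal Rank}\label{S:counter}
The first implication below was suggested in \cite{F}, after Conjecture 5.21.

\begin{lemma}\label{L:extremal}
If $\rank(\delta,\ep)=\dv(\ep)$, then $\e(\delta,\ep)=0$. If $\rank(\delta,\ep)=\dv(\delta)$, then $\e(\tau^{-1}\delta,\tau^{-1}\ep)=0$.
\end{lemma}
\begin{proof}
Let $g:\bM\to\bN$ be a generic morphism for a generic pair, and let $a\in\C(\bN,\Sigma\bM)$. Apply Lemma \ref{L:ghost} to the generic pairs $(\Sigma^{-1}\bN,\bM)$ and $(\Sigma^{-1}\bM,\Sigma^{-1}\bN)$. It shows that $F$ kills $a\circ g$ and $g\circ\Sigma^{-1}a$. So $Fa=0$ if $Fg$ is surjective, and $F\Sigma^{-1}a=0$ if $Fg$ is injective. Now use \eqref{eq:2CY} and the fullness of $F$.
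\end{proof}

Let $Q$ have vertices $1,2,3,4$, three arrows $1\to2$, three arrows $3\to4$, and one arrow $s:1\to4$. The zero potential is nondegenerate and Jacobi-finite. In this section $\langle-,-\rangle$ is the Euler form. A generic representation of dimension $\alpha$ is the cokernel of a generic presentation of weight $\langle\alpha,-\rangle$. Subscripts $12$ and $34$ denote restrictions to the two $3$-Kronecker subquivers.

We need some standard facts on the $3$-Kronecker quiver (see \cite{Ka}). Call $(x,y)$ {\em imaginary} if $x,y>0$ and $x^2+y^2<3xy$. A generic representation of such a dimension is regular and has only scalar endomorphisms. Every rigid representation is a sum of a preprojective $P$ and a preinjective $I$. For regular $R$ we have
$$\Hom(R,P)=\Hom(I,R)=\Ext^1(R,I)=0.$$

\begin{theorem}\label{T:counter}
Let $\alpha,\beta$ be dimension vectors of $Q$ such that $\alpha_{12}$, $\alpha_{34}$, $\beta_{12}$, $\beta_{34}$ and $(\alpha_3,\alpha_4-\alpha_1)$ are imaginary, and
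$$\langle\alpha_{12},\beta_{12}\rangle>\alpha_1\beta_4,\qquad\langle\alpha_{34},\beta_{34}\rangle<0.$$
Then $\alpha$ and $\beta$ are Schur roots. Put $\delta=\langle\alpha,-\rangle$ and $\ep=\langle\beta,-\rangle$. For every extended mutation sequence $\mu$, both $\hom(\mu(\delta),\mu(\ep))$ and $\e(\mu(\delta),\mu(\ep))$ are nonzero, and $(\mu(\delta),\mu(\ep))$ does not have completely extremal rank.
\end{theorem}
\begin{proof}
Let $(M,N)$ be a generic pair of dimensions $(\alpha,\beta)$. An endomorphism of $M$ is scalar on $M_{12}$ and on $M_{34}$, and the two scalars agree because $M(s)\neq0$. The same holds for $N$. So $\alpha$ and $\beta$ are Schur roots.

We construct homomorphisms $f:M\to N$ and $a:N\to\tau M$ that factor through no rigid representation $U$. The space $\Ext^1_Q(U,U)$ is a quotient of the sum of the spaces $\Hom(U(v),U(w))$ over the arrows $v\to w$. So it maps onto the corresponding space for any subquiver. In particular, $U_{12}$ and $U_{34}$ are rigid.

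The condition $N(s)f_1=0$ imposes at most $\alpha_1\beta_4$ linear equations on $f_{12}\in\Hom(M_{12},N_{12})$. This space has dimension at least $\langle\alpha_{12},\beta_{12}\rangle$, so there is a nonzero solution. It extends by zero to $f:M\to N$. A nonzero map between regular Kronecker representations cannot factor through a rigid one. Hence $f$ does not factor through any rigid $U$.

Next let $R=M_{34}/\img M(s)$, which is a quotient of $M$. It is generic of dimension $(\alpha_3,\alpha_4-\alpha_1)$, hence regular. The kernel of $M_{34}\to R$ is projective. So $\Ext^1(R,N_{34})$ maps onto $\Ext^1(M_{34},N_{34})$, and the latter is nonzero by hypothesis. Choose $\xi\in\Ext^1(R,N_{34})$ with nonzero image. Pull it back along $M\to R$ and push it out along $N_{34}\subset N$. The resulting class $\eta\in\Ext^1_Q(M,N)$ is nonzero, since its restriction to the subquiver $34$ is.

If $h:N\to U$ with $U$ rigid, then $h(N_{34})$ lies in the preinjective summand $I$ of $U_{34}$. As $\Ext^1(R,I)=0$, we get $h_*\eta=0$. The Auslander--Reiten isomorphism $\Hom(-,\tau M)\cong\Ext^1(M,-)^*$ is natural. Therefore any $a:N\to\tau M$ that pairs nontrivially with $\eta$ factors through no rigid $U$.

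By Lemma \ref{L:genmu}, applying $\mu$ amounts to keeping the generic pair $(\bM,\bN)$ in $\C$ and replacing $T$ by another rigid object $T'$. (For $\tau$, one replaces $T$ by $\Sigma^{-1}T$.) By (C3) and \eqref{eq:2CY},
\begin{align*}
\hom(\mu(\delta),\mu(\ep))&=\dim\C(\bM,\bN)/(\Sigma T'),\\
\e(\mu(\delta),\mu(\ep))&=\dim\C(\bN,\Sigma\bM)/(\Sigma T').
\end{align*}
The representation $U=F\Sigma T'$ of $Q$ is rigid, since $\Ext^1_Q(U,U)$ embeds in $\E(\Sigma T',\Sigma T')=0$. So lifts of $f$ and $a$ to $\C$ do not factor through $\add\Sigma T'$, and both dimensions are positive. This also holds for the sequence $\tau^{-1}\mu$. By Lemma \ref{L:extremal}, the rank is not completely extremal.
\end{proof}

\begin{example}\label{ex:counter}
Take $\alpha=(1,2,2,2)$ and $\beta=(4,2,1,1)$, so that
$$\delta=(1,-1,2,-5),\qquad\ep=(4,-10,1,-6).$$
The vectors $(1,2)$, $(2,2)$, $(4,2)$, $(1,1)$ and $(2,1)$ are imaginary. Moreover, $\langle\alpha_{12},\beta_{12}\rangle=2>1=\alpha_1\beta_4$ and $\langle\alpha_{34},\beta_{34}\rangle=-2$. So Theorem \ref{T:counter} applies.

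The hypotheses of that theorem are strict homogeneous inequalities. The extremal rank condition of \cite{F} therefore fails on a nonempty open cone of pairs. Theorems \ref{T:seq} and \ref{T:mu} apply to all of these pairs.
\end{example}

\end{document}
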